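\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\unc}{\mathrm{unc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rk}{\mathrm{rk}}

\title{Tight General Bounds on the Uncrossed Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{uncrossed number} $\unc(G)$ is the least number of drawings of a graph $G$ needed to show every edge at least once without crossings. The best known general lower bound for graphs with $n$ vertices and $m=\varepsilon n^2$ edges is $m/((3-\sqrt{2\varepsilon}+o(1))n)$, due to Charvy and Masa\v{r}\'ik. We prove that every non-planar graph satisfies $\unc(G)\ge\lceil\frac{m}{2n-4}-\frac14\rceil$. The leading constant is optimal at every density. We also find the optimal leading constant for triangle-free graphs, and determine the uncrossed number of the $d$-dimensional hypercube when $3\nmid d$.

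We then compare the uncrossed number with the outerthickness. We show that a graph with uncrossed number $k$ has outerthickness at most $k+O(\sqrt k)$, improving the bound $2k$, and that the order of the error term is best possible. In particular, the difference of the two parameters is unbounded, as conjectured by Balko, Hlin\v{e}n\'y, Masa\v{r}\'ik, Orthaber, Vogtenhuber, and Wagner [GD 2024].
\end{abstract}

\section{Introduction}

All graphs are finite and simple unless stated otherwise, and drawings are in the plane. An edge is \emph{uncrossed} in a drawing if no other edge crosses it. Drawings $D_1,\dots,D_k$ of a graph $G$ form an \emph{uncrossed collection} if every edge of $G$ is uncrossed in at least one of them. The least size of such a collection is the \emph{uncrossed number} $\unc(G)$, introduced by Hlin\v{e}n\'y and Masa\v{r}\'ik~\cite{HM}.

This parameter lies between two classical ones. The \emph{thickness} $\theta(G)$ and the \emph{outerthickness} $\theta_o(G)$ are the least numbers of planar and of outerplanar graphs, respectively, that partition the edges of $G$. By~\cite{HM} and a theorem of Gon\c{c}alves~\cite{Gon},
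\begin{equation}\label{eq:chain}
\theta(G)\le\unc(G)\le\theta_o(G)\le2\theta(G).
\end{equation}

Balko, Hlin\v{e}n\'y, Masa\v{r}\'ik, Orthaber, Vogtenhuber, and Wagner~\cite{BHM} gave formulas for the uncrossed numbers of complete and complete bipartite graphs. For a connected graph with $n$ vertices and $m$ edges, they proved
\[
\unc(G)\ge\frac{2m}{3n-5+\sqrt{(3n-5)^2-4m}}.
\]
For $m=\varepsilon n^2$ this has the form $m/(c_\varepsilon n)$ with $c_\varepsilon$ between about $2.82$ and $3$, and they asked for a better constant. Charvy and Masa\v{r}\'ik~\cite{CM} obtained
\[
\unc(G)\ge\frac{m}{3n-6-\sqrt{2m}+\sqrt{6(n-2)}},
\]
which gives $c_\varepsilon=3-\sqrt{2\varepsilon}+o(1)$. For triangle-free graphs they replaced the denominator by $2n-4-\sqrt{m/2}+\sqrt{5(n-2)/2}$. These bounds come from estimating the number of uncrossed edges in a single drawing. For general graphs, the estimate in~\cite{CM} is asymptotically tight, so further progress has to use several drawings together.

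Balko et al.\ also asked for the uncrossed number of hypercubes, and conjectured that $\theta_o(G)-\unc(G)$ can be arbitrarily large. The difference is at most one in all their examples, whereas~\eqref{eq:chain} only gives $\theta_o(G)\le2\,\unc(G)$.

\subsection{Our Results}

Our first result shows that the right constant is $c_\varepsilon=2$ for every $\varepsilon$.

\begin{theorem}\label{thm:edges}
If a graph $G$ with $n\ge3$ vertices and $m$ edges satisfies $\unc(G)\le k$ for a positive integer $k$, then
\[
m\le\Bigl(2k+\frac{k}{3k-2}\Bigr)(n-2).
\]
In particular, if $G$ is not planar, then
\begin{equation}\label{eq:main}
\unc(G)\ge\Bigl\lceil\frac{m}{2n-4}-\frac14\Bigr\rceil.
\end{equation}
\end{theorem}

Okada, Otachi, and Volk~\cite{OOV} constructed $t$ edge-disjoint maximal outerplanar graphs on any $n\ge4t$ vertices. So for every $m\le\lfloor n/4\rfloor(2n-3)$, some graph with $n$ vertices and $m$ edges has uncrossed number at most $\lceil m/(2n-3)\rceil$, which is within one of~\eqref{eq:main}. For complete graphs with $n\ge5$, inequality~\eqref{eq:main} gives $\unc(K_n)\ge\lceil(n+1)/4\rceil$. Apart from the sporadic case $n=7$, this is exactly the lower bound in~\cite[Theorem~1]{BHM}.

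The term $\frac14$ in~\eqref{eq:main} cannot be omitted, as the second part of the next statement shows. Recall that the \emph{arboricity} of a graph is the least number of forests covering its edges.

\begin{corollary}\label{cor:arb}
Every graph $G$ with $\unc(G)\le k$ has arboricity at most $2k+1$. This is best possible for every positive integer $k$.
\end{corollary}

The same method applies to triangle-free graphs.

\begin{theorem}\label{thm:tfree}
If a triangle-free graph $G$ with $n\ge3$ vertices and $m$ edges satisfies $\unc(G)\le k$ for a positive integer $k$, then
\[
m\le\Bigl(\frac{3k}{2}+\frac{k}{4k-2}\Bigr)(n-2).
\]
\end{theorem}

The constant $\frac32$ is optimal, since $\unc(K_{t,t})=\lceil t^2/(3t-2)\rceil$ by~\cite{BHM}. For the hypercube $Q_d$ with $d\ge 2$, Theorem~\ref{thm:tfree} gives $d/2<(3k+1)/2$, that is, $k\ge d/3$. Guy and Nowakowski~\cite{GN} showed that $\theta_o(Q_d)=\lceil(d+1)/3\rceil$, so~\eqref{eq:chain} yields the following.

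\begin{corollary}\label{cor:cube}
For $d\ge2$, we have $\lceil d/3\rceil\le\unc(Q_d)\le\lceil(d+1)/3\rceil$. In particular, $\unc(Q_d)=\lceil d/3\rceil$ if $3\nmid d$.
\end{corollary}

Next, we give a lower bound that is asymptotically exact for each individual graph: the uncrossed number is always $(1-o(1))\theta_o(G)$ as $\theta_o(G)$ grows.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that every graph $G$ satisfies
\[
\theta_o(G)\le\unc(G)+C\sqrt{\unc(G)}.
\]
\end{theorem}

Finally, we show that the error term has the right order. This proves the conjecture from~\cite{BHM}.

\begin{theorem}\label{thm:lower}
For every sufficiently large integer $k$, there is a graph $G$ with $\unc(G)\le k$ and $\theta_o(G)\ge k+\sqrt k/200$.
\end{theorem}

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. An \emph{uncrossed subdrawing} of $G$ consists of all vertices and some of the uncrossed edges of a drawing of $G$. A plane spanning subgraph $H$ of $G$ is an uncrossed subdrawing exactly when the ends of each edge of $G$ share a face of $H$, since each missing edge can then be drawn inside such a face. Restricting drawings shows that $\unc(G')\le\unc(G)$ for $G'\subseteq G$.

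\begin{lemma}[{\cite[Lemma 7]{BHM}}]\label{lem:conn}
If $G$ is connected, then the edge set of any uncrossed subdrawing of $G$ is contained in the edge set of a connected uncrossed subdrawing of $G$.
\end{lemma}

The \emph{length} $|F|$ of a face $F$ of a connected plane graph is the length of its boundary walk. If the graph has $n\ge3$ vertices and $h$ edges, then all lengths are at least $3$, and Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_F(|F|-3)=3n-6-h,\qquad \sum_F(|F|-4)=2(2n-4-h).
\end{equation}

An outerplanar graph on $n\ge2$ vertices has at most $2n-3$ edges and no $K_{2,3}$ minor. The \emph{square} of a path $v_1\dots v_n$ has the edges $v_iv_j$ with $1\le|i-j|\le2$. It is outerplanar and has exactly $2n-3$ edges. The \emph{cycle rank} $\rk(J)$ of a multigraph $J$ with $c$ components is $|E(J)|-|V(J)|+c$, the dimension of its cycle space over $\mathbb F_2$.

We use the following standard results.
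\begin{itemize}
\item A graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph (Mader~\cite{Mad}).
\item If $d$ is an integer and every subgraph $J$ of a graph has at most $d|V(J)|$ edges, then the graph has an orientation with out-degrees at most $d$ (Hakimi~\cite{Hak}). One can take $d=3$ for planar graphs and $d=2$ for bipartite planar graphs.
\item Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $\mathrm e\,p(d+1)\le1$, then with positive probability none of them occurs (the Lov\'asz Local Lemma; see~\cite{AS}).
\end{itemize}

\section{Proof of Theorem~\ref{thm:edges}}\label{sec:edges}

As in~\cite{BHM,CM}, we count the edges inside the faces of one uncrossed subdrawing. The new observation is that the graph inside each face has an uncrossed collection with one drawing fewer.

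Put $c_k=2k+\frac{k}{3k-2}=\frac{3k(2k-1)}{3k-2}$. We prove $m\le c_k(n-2)$ by induction on $k$. For $k=1$ the graph is planar and $c_1=3$. Let $k\ge2$. We may assume that $G$ is connected, since the bound for the components with at least three vertices implies the bound for $G$.

Let $D_1,\dots,D_k$ be an uncrossed collection in which $D_k$ has the most uncrossed edges. By Lemma~\ref{lem:conn}, these edges lie in a connected uncrossed subdrawing $H$ with $h\ge m/k$ edges. If $H$ is a tree, then $m\le k(n-1)\le2k(n-2)$. So assume that the boundary $\partial F$ of each face $F$ of $H$ contains a cycle.

Assign each edge of $G$ outside $H$ to a face incident with both its ends. Let $G_F$ be the graph on $V(\partial F)$ formed by the edges assigned to $F$. Each of these edges is uncrossed in one of $D_1,\dots,D_{k-1}$, so $\unc(G_F)\le k-1$. Let $v=|V(\partial F)|\le|F|$. We claim that
\begin{equation}\label{eq:face}
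|E(G_F)|\le(2k-1)(v-3).
\end{equation}
The graph $\partial F$ has at least $v$ edges, and none of them is in $G_F$. Hence $|E(G_F)|\le v(v-3)/2$, which proves~\eqref{eq:face} for $v\le4k-2$. Let $v\ge4k-1$.

If $k\ge4$, put $j=k-1$. By induction it suffices to check $c_j(v-2)\le(2j+1)(v-3)$, which is equivalent to $3j(2j-1)\le(2j-2)(v-3)$. This holds because $v-3\ge4j$ and $j\ge3$.

If $k=3$, then $v\ge11$, and induction gives $|E(G_F)|\le\lfloor9(v-2)/2\rfloor\le5(v-3)$.

If $k=2$, then $v\ge7$ and $D_1$ draws $G_F$ without crossings. Suppose that $|E(G_F)|\ge3v-8$. Then $G_F$ is a triangulation with at most two edges removed, so it is connected. By~\eqref{eq:euler}, all its faces are triangles except for one face of length $5$ or at most two of length $4$. So at most five non-adjacent pairs of vertices share a face of $G_F$. But $\partial F$ has at least seven edges, and none of them crosses $G_F$ in $D_1$. This contradiction completes the proof of~\eqref{eq:face}.

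Summing~\eqref{eq:face} over all faces and using~\eqref{eq:euler} and $h\ge m/k$, we get
\[
m\le h+(2k-1)(3n-6-h)\le3(2k-1)(n-2)-\frac{2k-2}{k}\,m.
\]
This rearranges to $m\le c_k(n-2)$. Inequality~\eqref{eq:main} follows because $c_k\le2k+\frac12$ for $k\ge2$.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor:arb}]
By Theorem~\ref{thm:edges}, each subgraph with $n'$ vertices has at most $(2k+1)(n'-1)$ edges. By the theorem of Nash-Williams~\cite{NW}, this is equivalent to arboricity at most $2k+1$. Large triangulations attain the bound for $k=1$.

Let $k\ge2$, let $p>8k$ be a prime, and put $d_j=2j-1$. Define an edge-colored graph $X$ on $\mathbb Z_p\cup\{a,b\}$. For $j\in[k-1]$, color $j$ is the square of the path $a,b,d_j,2d_j,\dots,pd_j$ without the edge $ab$; it has $2p$ edges. Color $k$ is the path $a,d_k,2d_k,\dots,pd_k,b$. The colors are edge-disjoint because the $2k$ numbers $d_j,2d_j$ are distinct and lie between $0$ and $p/2$.

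Glue two copies of $X$ at $a$ and $b$. Triangulate the resulting cycle of color $k$ by $2p-1$ new edges of color $k$ between the two copies of $\mathbb Z_p$. The resulting graph $X'$ has $4pk+1$ edges. Let $G$ consist of $t>2k$ copies of $X'$ glued at $a$ and $b$. Then $n=2pt+2$ and $m=t(4pk+1)>2k(n-1)$, so the arboricity exceeds $2k$.

It remains to draw each color as an uncrossed subdrawing. Place the copies of $X'$ side by side between $a$ and $b$. For $j<k$, color $j$ of $X$ can be drawn with all vertices on one side. Let the two copies of $X$ in $X'$ face each other with these sides; then all vertices of $X'$ share a face. Color $k$ of $X'$ is a triangulated disc, and each of its two sides contains all vertices of one copy of $X$. In both cases, every missing edge has its ends on a common face.
\end{proof}

\section{Proof of Theorem~\ref{thm:tfree}}

We repeat the induction of Section~\ref{sec:edges} with $c'_k=\frac{3k}2+\frac{k}{4k-2}=\frac{k(3k-1)}{2k-1}$. The cases $k=1$ and $n=3$ are immediate, so let $k\ge2$ and $n\ge4$. Define $H$, $h$, $G_F$, and $v$ as before. If $H$ is a tree, then $m\le k(n-1)\le\frac{3k}2(n-2)$. Otherwise $v\ge4$ for each face $F$, and we claim that
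\[
|E(G_F)|\le\tfrac{3k-1}{2}(v-4).
\]
Mantel's theorem gives $|E(G_F)|\le v^2/4-v$, which suffices for $v\le6k-2$. Let $v\ge6k-1$. If $j=k-1\ge2$, then $c'_j\le\frac{3j}2+\frac13$, and the claim follows by induction from
\[
\tfrac{3k-1}{2}(v-4)-c'_j(v-2)\ge\tfrac23(6j+1)-3j-\tfrac23>0.
\]
If $k=2$, then $G_F$ is plane in $D_1$. It is not a quadrangulation, as an edge of $\partial F$ drawn in one of its faces would create a triangle. Thus $|E(G_F)|\le2v-5\le\frac52(v-4)$.

Now~\eqref{eq:euler} gives $m\le h+(3k-1)(2n-4-h)$. Together with $h\ge m/k$, this yields $m\le c'_k(n-2)$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:upper}}

We first reduce to $\kappa$-connected graphs at the cost of $O(\kappa)$ forests. In a $\kappa$-connected graph, we make each of the $k$ uncrossed subdrawings outerplanar by a random deletion that takes each edge with probability $O(1/\kappa)$. For $\kappa\approx\sqrt k$, all deleted edges will fit into $O(\sqrt k)$ further outerplanar graphs.

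The reduction is in the spirit of the work of Penev, Thomass\'e, and Trotignon~\cite{PTT} on highly connected subgraphs with small boundary.

\begin{lemma}\label{lem:reduce}
If every $\kappa$-connected subgraph of $G$ has outerthickness at most $q$, then $\theta_o(G)\le q+8\kappa$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the family of maximal vertex sets that induce a $\kappa$-connected graph. We claim that any $t\ge1$ members of $\mathcal K$, with union $U$, have total size at most $|U|+\kappa(t-1)$. For $t\ge2$, the graph $G[U]$ has a separator $X$ with $|X|<\kappa$, by maximality. Each of the $t$ members meets exactly one component of $G[U]-X$. So they split into two non-empty subfamilies whose unions meet only in $X$, and the claim follows by induction.

By the claim, there are fewer than $2\kappa t$ pairs $(K,v)$ where $K$ is one of the $t$ members and $v\in K$ also lies in another one. So one of them shares fewer than $2\kappa$ vertices with the rest. Hence we can order $\mathcal K$ as $K_1,K_2,\dots$ so that $P_j=K_j\setminus\bigcup_{i<j}K_i$ satisfies $|K_j\setminus P_j|<2\kappa$ for all $j$.

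The graphs $G[P_j]$ are vertex-disjoint, so their union has outerthickness at most $q$. Let $R$ be the graph of the remaining edges. A $2\kappa$-connected subgraph of $R$ would lie in some $K_j$ and contain a vertex of $P_j$. This is impossible, as such a vertex has fewer than $2\kappa$ neighbors in $R[K_j]$. By Mader's theorem, every subgraph of $R$ has a vertex of degree less than $8\kappa$. So $R$ is a union of $8\kappa$ forests.
\end{proof}

Put $b=10^5$ and $\gamma=10^{-3}$. For the next three lemmas, fix an integer $\kappa\ge12b^2$, a $\kappa$-connected graph $K$, and a connected uncrossed subdrawing $H$ of $K$. Let $r=\lfloor\kappa/(12b)\rfloor$ and $s=12r$, so that $b\le s\le\kappa/b$.

A face of $H$ is a \emph{cell} if its length is at most $s$, and a \emph{hole} otherwise. A vertex is \emph{hidden} if it is incident with no hole. Let $H^*$ be the dual multigraph. We call its vertices \emph{nodes} and identify its edges with those of $H$. A \emph{dart} is an edge of $H^*$ with a direction.

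\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item[(a)] Every cycle of $H^*$ consisting of cells has length at least $b$. Here loops and pairs of parallel edges count as cycles.
\item[(b)] Every edge cut of $H^*$ separating two holes has more than $s$ edges.
\item[(c)] Each hidden vertex $v$ can be given a set $A_v$ of $r$ darts, whose heads are cells incident with $v$, so that no dart lies in more than two of these sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\subseteq H$ have fewer than $\kappa$ vertices. Then $K-V(X)$ is connected and is drawn without meeting $X$, so it lies in one face $\Phi_X$ of $X$. Every vertex of $X$ has a neighbor outside $X$, and is therefore incident with $\Phi_X$.

(a) Given a shorter cycle, let $X$ be the union of the boundaries of its cells. It has fewer than $bs\le\kappa$ vertices. These cells are faces of $X$ containing no vertex of $K$, so they differ from $\Phi_X$. The dual cycle is thus a closed curve that avoids $\Phi_X$ and separates the ends of an edge of $X$. But both ends are incident with $\Phi_X$, a contradiction.

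(b) A minimal such cut is a cycle $X$ of $H$ with a hole on each side. If $X$ has length at most $s$, then the side other than $\Phi_X$ contains no vertex. All faces on that side are then cells, a contradiction.

(c) Every neighbor of a hidden vertex $v$ in $K$ lies on a cell incident with $v$, so these cells have total length at least $\kappa$. The incidence graph of hidden vertices and cells is bipartite and planar. Orient it with out-degrees at most $2$. The cells directed towards $v$ have total length at least $\kappa-2s\ge r$, and we choose $A_v$ among the darts with heads in these cells.
\end{proof}

A planar graph of minimum degree at least $3$ has a cycle of length at most $5$, so (a) implies that a hole exists.

We now contract $H^*$ step by step, deleting loops as they arise. The nodes of the current multigraph are $t\ge1$ \emph{terminals} and a set $Z$ of cells not yet contracted. Initially, the terminals are the holes. For $U\subseteq Z$, let $\vol(U)$ be the sum of the degrees in $U$. Write $e(\cdot,\cdot)$ for the number of edges between two disjoint sets of nodes. There are two kinds of steps.
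\begin{itemize}
\item \emph{Absorption.} Take a terminal $\tau$ and a non-empty set $U\subseteq Z$ with $\vol(U)\le2s$ and
\begin{equation}\label{eq:absorb}
\sigma(U):=e(U,\tau)-\tfrac32e(U,Z\setminus U)-\gamma\,\vol(U)\ge0,
\end{equation}
where $U$ is inclusion-minimal for this $\tau$. Contract $U$ into $\tau$. By minimality $U$ is connected, and by~\eqref{eq:absorb} it is adjacent to $\tau$.
\item \emph{Merging.} Take two terminals joined by at least $r$ edges. Declare $r$ of these edges a \emph{bundle}, and contract the two terminals into one.
\end{itemize}
Both steps preserve planarity. Merging is the step by which Oveis Gharan and Saberi~\cite{OS} find thin spanning trees in planar graphs. Absorption deals with the cells, whose degrees may be small.

\begin{lemma}\label{lem:step}
A step is possible as long as more than one node remains.
\end{lemma}

\begin{proof}
Suppose that no absorption is possible. Let $V=\vol(Z)$, let $E$ be the number of edges between $Z$ and the terminals, and let $\rho$ be the cycle rank of the graph induced by $Z$. Planarity and Lemma~\ref{lem:dual}(a) give $\rho\le V/b$. Since $|Z|\le V/3$, we have
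\[
E\ge V-2(|Z|+\rho)\ge V/4.
\]

We first cut $Z$ into connected pieces of volume at most $2s$. Call a component of $Z$ \emph{large} if its volume exceeds $b$. There are at most $V/b$ large components. Let $\lambda$ be the number of their \emph{leaves}, that is, nodes with exactly one neighbor in $Z$.

Each leaf is adjacent to at least two terminals, as otherwise it would satisfy~\eqref{eq:absorb} on its own. Suppose that $c'$ large components have at least three nodes, and that they have $\lambda'$ leaves. In each of them, contract the non-leaves to one node. The edges at the leaves give a simple bipartite planar graph on $\lambda'+t+c'$ nodes with at least $3\lambda'$ edges. So $\lambda'=0$ or $\lambda'\le2(t+c')-4$. Any other component has at most two leaves, and hence
\[
\lambda\le2(t-1)+2V/b.
\]

In the large components, the nodes $x$ with $d_x\ge3$ neighbors in $Z$ satisfy $\sum(d_x-2)\le\lambda+2\rho$. Delete the at most $3(\lambda+2\rho)$ edges within $Z$ at these nodes. The large components fall into paths and at most $\rho$ cycles. Delete one edge from each cycle. Then traverse each path, cutting it whenever the current segment reaches volume $b$. In total we have deleted at most
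\[
D=6(t-1)+14V/b
\]
edges. The resulting connected \emph{pieces} of $Z$ have volume at most $b+s\le2s$.

Suppose that $p>0$ pieces are each adjacent to at least $50$ terminals. Planarity gives $50p\le2(p+t)-4$, so these pieces send at most $2sp\le s(t-1)/12$ edges to terminals. For the other pieces we use that~\eqref{eq:absorb} fails for every terminal. This gives
\[
E\le\frac{s(t-1)}{12}+50(3D+\gamma V)\le\Bigl(\frac s{12}+900\Bigr)(t-1)+\frac V8.
\]
As $V/8\le E/2$ and $s\ge b$, we obtain $E\le s(t-1)/2$.

If $t=1$, then $E=0$, and by connectivity only one node remains. If $t\ge2$, then each terminal has degree greater than $s$ by Lemma~\ref{lem:dual}(b). So at least $st/4$ edges join two terminals. At most $3t$ pairs of terminals are adjacent, and so some pair is joined by at least $s/12=r$ edges.
\end{proof}

\begin{lemma}\label{lem:random}
There is a random set $R\subseteq E(H)$, determined by finitely many independent random variables, with the following properties.
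\begin{enumerate}
\item[(i)] The graph $H-R$ is always outerplanar.
\item[(ii)] For every edge $e$, we have $\Pr[e\in R]=O(1/\kappa)$.
\item[(iii)] Each event $e\in R$ depends on at most $\Delta$ variables, and each variable affects at most $\Delta$ of these events, where $\Delta=2^{O(\log^2\kappa)}$.
\end{enumerate}
The implicit constants are absolute.
\end{lemma}

\begin{proof}
Fix a sequence of steps that contracts $H^*$ to one node.

\emph{Random paths.} Consider the absorption of a set $U$ into $\tau$. Give each dart $a$ with head in $U$ the weight $w(a)=\gamma+\frac32$ if its tail is in $Z\setminus U$, and $w(a)=\gamma$ otherwise. For non-empty $W\subseteq U$, minimality gives $\sigma(U\setminus W)\le0\le\sigma(U)$. Subtracting, we get
\[
\gamma\,\vol(W)+\tfrac32e(W,Z\setminus U)\le e(W,\tau)+\tfrac32e(W,U\setminus W).
\]
The left-hand side is the total weight of the darts with heads in $W$. By the max-flow min-cut theorem, we can simultaneously send $w(a)$ units from the head of each $a$ to $\tau$, with capacity $\frac32$ on the edges inside $U$ and capacity $1$ on the edges between $U$ and $\tau$. Decompose this flow into paths and normalize. This gives, for each $a$, a random path $\pi(a)$ from the head of $a$ through $U$ to $\tau$.

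In this way $w(a)$ and $\pi(a)$ are defined for every dart whose head in $H^*$ is a cell. An edge used in one absorption is a loop afterwards, so it is used in no other. Therefore, for every edge $e$ and every dart $a'$,
\begin{equation}\label{eq:cap}
\sum_aw(a)\Pr[e\in\pi(a)]\le\tfrac32,\qquad
\sum_aw(a)\Pr[\pi(a)\text{ ends with }a']\le1.
\end{equation}

Suppose that $\pi(a)$ ends with the dart $a'$. The head of $a'$ in $H^*$ is a hole, or a cell absorbed in an earlier step. In the second case, the tail of $a'$ was still in $Z$ after that earlier step, and so $w(a')\ge\frac32$.

Choose all paths $\pi(a)$ independently. Put $a^{(0)}=a$ and, while the head of $a^{(j)}$ is a cell, let $a^{(j+1)}$ be the last dart of $\pi(a^{(j)})$. Undefined paths are taken to be empty. The paths $\pi(a^{(0)}),\pi(a^{(1)}),\dots$ form a walk in $H^*$, the \emph{route} of $a$. It leads from the head of $a$ to a hole contained in the terminal that absorbed this head.

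Let $x_j(a')=\sum_a\Pr[a^{(j)}=a']$, and let $\xi_j$ be the maximum of $x_j(a')/w(a')$ over darts whose head is a cell. Then $\xi_0\le1/\gamma$. The event $a^{(j)}=a'$ depends only on paths from steps later than that of $\pi(a')$, so it is independent of $\pi(a')$. By~\eqref{eq:cap}, all values of $x_{j+1}$ are thus at most $\xi_j$. A weighted dart with $x_{j+1}>0$ has weight at least $\frac32$, so $\xi_{j+1}\le\frac23\xi_j$. Using~\eqref{eq:cap} again, we get
\begin{equation}\label{eq:decay}
\sum_a\Pr[e\in\pi(a^{(j)})]\le\tfrac32\xi_j\le1500\,(2/3)^j.
\end{equation}

\emph{The set $R$.} Independently and uniformly, choose one edge from each bundle and one dart from each set $A_v$. A dart is \emph{selected} if it was chosen from some $A_v$ or if its edge was chosen from a bundle. The bundles are disjoint, so each dart is selected with probability at most $3/r$. Put $L=\lceil\log_{3/2}r\rceil$, and let $R$ consist of
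\begin{itemize}
\item the edges chosen from the bundles,
\item the edges of $\pi(a^{(j)})$ for all selected darts $a$ and all $j<L$, and
\item the edges of $\pi(a^{(L)})$ for all darts $a$, selected or not.
\end{itemize}

For $j\ge L$ we have $a^{(j)}=(a^{(j-L)})^{(L)}$, so $R$ contains the entire route of every selected dart. When two terminals are merged, the chosen edge of the bundle and the routes of its two darts connect a hole in one terminal to a hole in the other. By induction over the steps, $R$ connects all holes in $H^*$. It also connects a cell at each hidden vertex to a hole. So one face of $H-R$ is incident with every vertex, which proves (i).

By~\eqref{eq:decay}, we have $\Pr[e\in R]\le\frac1r+\frac3r\cdot4500+\frac{1500}r$, which proves (ii).

For (iii), form an auxiliary graph on $E(H)$. Join two edges if they are incident with the same absorbed set, lie in the same bundle, or underlie darts of the same $A_v$. This graph has maximum degree $O(s)$. Locate the variable $\pi(a)$ at the edge of $a$, and each uniform choice at one of its candidates. Every edge receives $O(1)$ variables, and the event $e\in R$ depends only on variables within distance $L+2$ of $e$. So we can take $\Delta=s^{O(L)}$.
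\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $k=\unc(G)$ and $\kappa=\max\{12b^2,\lceil\sqrt k\rceil\}$. By Lemma~\ref{lem:reduce}, it suffices to show $\theta_o(K)\le k+O(\sqrt k)$ for every $\kappa$-connected subgraph $K$ of $G$.

By Lemma~\ref{lem:conn}, the edges of $K$ are covered by connected uncrossed subdrawings $H_1,\dots,H_k$. Orient each $H_i$ with out-degrees at most $3$, and choose sets $R_i\subseteq E(H_i)$ independently by Lemma~\ref{lem:random}. For a vertex $v$, let $Y_v$ be the number of indices $i$ such that $R_i$ contains an edge leaving $v$ in $H_i$. This is a sum of independent indicators with mean at most some $\mu=O(k/\kappa)$. For an integer $y\ge6\mu$, we therefore have
\[
\Pr[Y_v\ge y]\le\mu^y/y!\le2^{-y}.
\]
Each event $Y_v\ge y$ shares variables with at most $3k\Delta^2$ others. By the Local Lemma, for some $y=O(\mu+\log k+\log\Delta)=O(\sqrt k)$ there is an outcome with $Y_v<y$ for all $v$.

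For this outcome, $\bigcup_iR_i$ has an orientation with out-degrees at most $3y$. It thus splits into $3y$ graphs with out-degrees at most one. Each component of such a graph has at most one cycle, so these graphs are outerplanar. Together with the $k$ graphs $H_i-R_i$, they cover $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Let $k$ be large, and let $\ell$ be the largest even integer with $\ell\le\sqrt k$. We first build a graph $G_0$ with many distinguished sets $A$ of $\ell$ vertices. Every partition of $G_0$ into few outerplanar graphs will have, for some such $A$, a cycle through $A$ in most of its parts. We then attach to each $A$ a gadget that can be drawn inside these cycles, but is expensive to draw outside them. The resulting pairs of cycles through $A$ are modeled on the double cycles used for complete bipartite graphs in~\cite{BHM}.

A \emph{strip} is the square of a path $v_1\dots v_{18}$, and $v_{18}$ is its \emph{tip}. Let $A=\{a_1,\dots,a_\ell\}$, with indices modulo $\ell$. For each $j\in[\ell]$, take a new strip and add the edges $a_jv_1$ and $v_2a_{j+1}$. We call the strip with these two edges a \emph{link at position $j$}. Let $Y$ be the union of the $\ell$ links.

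The graph $Y$ is $2$-connected, has $19\ell$ vertices, and has cycle rank $16\ell+1$. It has an outerplanar drawing in which the paths $a_jv_1v_2a_{j+1}$ together bound an inner face. Let $B$ be the independent set formed by $A$ and the tips. A \emph{cluster} is a union of $k$ copies of $Y$ that share $B$ and are otherwise disjoint. A \emph{ring} of a cluster is a cycle in it through all vertices of $A$.

\begin{lemma}\label{lem:cluster}
Let the edges of a cluster be partitioned into outerplanar graphs, $q$ of which contain a ring. Then the cycle ranks of the parts sum to at most $16k\ell+q$.
\end{lemma}

\begin{proof}
Call a subgraph \emph{intact} if all its edges lie in one part. Call a strip \emph{shattered} if none of its three subgraphs induced by $v_h,\dots,v_{h+5}$, for $h\in\{1,7,13\}$, is intact. Suppose that $n_1$ strips are not intact and that $n_2$ of these are shattered.

For a strip $S$, consider the edge sets of $S$ that meet every part in a graph with even degrees. They form a subspace $W$ of the $16$-dimensional cycle space of $S$, and $\dim W=\sum_J\rk(J\cap S)$, where $J$ ranges over the parts. If $S$ is not intact, then it has a triangle that is not intact, and so $\dim W\le15$. If $S$ is shattered, then it has three vertex-disjoint such triangles. They are linearly independent modulo $W$, and so $\dim W\le13$. Hence
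\begin{equation}\label{eq:strips}
\sum_S\sum_J\rk(J\cap S)\le16k\ell-n_1-2n_2.
\end{equation}

Delete the two edges at the tip of each shattered strip, and let $J'$ be what remains of the part $J$. The sum of the cycle ranks drops by at most $2n_2$.

We claim that no cycle $Q$ of $J'$ uses exactly one of the two edges of a strip $S$ at its tip. Otherwise $S$ is not shattered, so it has an intact subgraph $S'$ on $v_h,\dots,v_{h+5}$. Moreover, $Q\cap S$ is a path from the tip to $v_1$ or $v_2$. This path uses an edge of $S'$, so $S'\subseteq J$. Its first vertex in $S'$ is $v_{h+4}$ or $v_{h+5}$, and its last is $v_h$ or $v_{h+1}$. These two vertices are non-adjacent in the $2$-connected graph $S'$, and $Q$ joins them outside $S'$ through a vertex of $A$. This gives a subdivision of $K_{2,3}$ in $J$, which proves the claim.

Thus every cycle of $J'$ remains a cycle if each strip is given its own private tip. After this change, links meet only in $A$. Let $\mu_j(J)$ be the number of links at position $j$ in which $J$ contains a path from $a_j$ to $a_{j+1}$. Then $\rk(J')$ is at most $\sum_S\rk(J\cap S)$ plus the cycle rank of the multigraph on $A$ with $\mu_j(J)$ edges $a_ja_{j+1}$ for each $j$. The latter equals
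\[
\sum_j\max\{\mu_j(J)-1,0\},
\]
plus one if all $\mu_j(J)$ are positive, in which case $J$ contains a ring.

At most one link counted by $\mu_j(J)$ has an intact strip. Indeed, two such strips without their tip would be disjoint connected subgraphs of $J$, each adjacent in $J$ to $a_j$, $a_{j+1}$, and the common tip. This would be a $K_{2,3}$ minor. Also, each link is counted for at most one part, namely the one containing its edge at $a_j$. So the displayed sums add up to at most $n_1$ over all parts. Together with~\eqref{eq:strips}, this proves the lemma.
\end{proof}

We now assemble clusters into $G_0$. Let $Y^*$ be a connected graph formed from $k$ disjoint copies $Y_1,\dots,Y_k$ of $Y$ by adding $k-1$ bridges. Partition $V(Y^*)$ into \emph{classes}: the $k$ copies $B_1,\dots,B_k$ of $B$, and singletons. Consider the complete bipartite graph whose sides are $[k]$ and the set of classes. Let $\Gamma$ be a finite covering graph of it with girth at least $8k$. Every finite graph has finite covers of arbitrarily large girth, as free groups are residually finite.

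For each node of $\Gamma$ above a class, create a new copy of that class. These copies form $V(G_0)$. The neighbors of a node above $i\in[k]$ provide one copy of each class. On these vertices, place a copy of $Y^*$ and give it color $i$. This defines $G_0$.

Two copies of $Y^*$ share at most one class, and classes are independent sets, so $G_0$ is simple. Each color is a spanning vertex-disjoint union of copies of $Y^*$. Each node above some $B_h$ gives a cluster with one copy of $Y_h$ of each color. These are the \emph{clusters of $G_0$}; they are edge-disjoint. If there are $c$ clusters, then there are $c$ copies of $Y^*$, and
\begin{equation}\label{eq:host}
N:=|V(G_0)|=19\ell c,\qquad |E(G_0)|=kN-c+ck(16\ell+1).
\end{equation}

\begin{lemma}\label{lem:host}
Let $G_0$ be partitioned into $k+g$ outerplanar graphs, where $0\le g\le k$. Then there is a cluster of $G_0$ such that all but at most $20\ell(g+3)$ parts contain a ring of this cluster.
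\end{lemma}

\begin{proof}
We first show that every cycle of length less than $4k$ lies in a cluster. Its edges belong to fewer than $4k$ copies of $Y^*$. By the girth condition, the nodes of these copies and their incident edges form a tree in $\Gamma$. So the copies can be added one at a time, each meeting the union of the earlier ones in exactly one class.

During this process, every block of the union is a single edge or lies in a cluster. Indeed, gluing along a singleton merges no blocks. Gluing along a copy of $B_h$ only merges the new copy of $Y_h$ with the block containing the earlier copies of $Y_h$ on this set, and these lie in the same cluster.

Let $J$ be a part. The inner faces of an outerplanar drawing of $J$ are bounded by cycles that form a basis of its cycle space. Their total length is at most $4N$, so at most $N/k$ of them have length at least $4k$. Each of the others lies in a cluster $Z$. Hence
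\[
|E(J)|\le N+\rk(J)\le N+\frac Nk+\sum_Z\rk(J\cap Z).
\]
Let $q_Z$ be the number of parts containing a ring of $Z$. Summing over the parts and using Lemma~\ref{lem:cluster}, we get
\[
|E(G_0)|\le(k+g+2)N+16k\ell c+\sum_Zq_Z.
\]
By~\eqref{eq:host}, it follows that $\sum_Zq_Z\ge ck-(g+3)N$. So some cluster has $q_Z\ge k-19\ell(g+3)$, and then $k+g-q_Z\le20\ell(g+3)$.
\end{proof}

Next we define the \emph{gadget} on $A$. It has a set $T$ of $12k$ new vertices $x_t,y_t,z_t$, where $t\in\mathbb Z_{4k}$. For $i\in[k]$, order $T$ cyclically as
\[
\dots,\ x_t,\ y_{t+2i},\ z_{t+4i},\ x_{t+1},\ y_{t+1+2i},\ z_{t+1+4i},\ \dots
\]
For $j\in[\ell]$, put $u_{i,j}=x_{i+j+2kj}$. Cut the cyclic order just before each of $u_{i,1},\dots,u_{i,\ell}$ to obtain $\ell$ paths, each with at least three vertices. Color $i$ of the gadget consists of the squares of these paths and the edges $a_ju_{i,j}$ and $u_{i,j}a_{j+1}$ for $j\in[\ell]$.

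The colors are edge-disjoint. Inside $T$, color $i$ uses only the index differences $2i-1$ and $2i$ from $x$ to $y$ and from $y$ to $z$, and $4i-1$ and $4i$ from $x$ to $z$. The $2k$ neighbors of $a_j$ are distinct because $1\le i+j\le2k$ and cyclically consecutive positions have opposite parity. Note that the neighbors of $A$ lie in the independent set $\{x_t:t\in\mathbb Z_{4k}\}$.

Give weight $1$ to the edges inside $T$ and weight $2$ to the edges between $A$ and $T$. Each color has weight $(24k-3\ell)+4\ell$, so the gadget has weight $k(24k+\ell)$.

\begin{lemma}\label{lem:gadget}
Every outerplanar subgraph $J$ of the gadget has weight at most $24k+5\ell$. If no path of $J$ joins two vertices of $A$, then $J$ has weight at most $24k$.
\end{lemma}

\begin{proof}
Draw $J$ with its vertices on a circle and its edges as non-crossing chords. For each $a\in A$ in turn, list the neighbors $p_1,\dots,p_d$ of $a$ in circular order starting from $a$, and add the chords $p_1p_2,\dots,p_{d-1}p_d$. None of them is an edge of $J$. No crossing arises, because a chord crossing $p_hp_{h+1}$ would also cross $ap_h$ or $ap_{h+1}$. Each triangle $ap_hp_{h+1}$ is a face of the resulting drawing.

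Hence each chord is added at most twice. If it is added for both $a$ and $a'$, then its two triangles form a quadrilateral with diagonal $aa'$. These quadrilaterals have disjoint interiors, so their diagonals form an outerplanar graph on $A$. There are thus at most $2\ell$ of them.

If $J$ has $D$ edges at $A$, then we have added at least $D-3\ell$ distinct chords. The resulting outerplanar graph has at most $2(12k+\ell)$ edges. So the weight $|E(J)|+D$ of $J$ is at most $24k+5\ell$.

For the second statement, consider a component of $J$ with $p$ vertices in $T$. If it has no edge at $A$, then its weight is at most $2p$. Otherwise it has exactly one vertex of $A$, of some degree $d\ge1$. With its $d-1$ added chords it has at most $2(p+1)-3$ edges, so again its weight is at most $2p$. Summing over the components gives $2|T|=24k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
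Obtain $G$ from $G_0$ by attaching a new gadget to the set $A$ of every cluster.

To see that $\unc(G)\le k$, fix a color $i$. Draw color $i$ of $G_0$ with all vertices on the outer face, so that in each copy of $Y$ the paths $a_jv_1v_2a_{j+1}$ bound an inner face. Inside this face, draw the cycle $a_1u_{i,1}a_2u_{i,2}\dots a_\ell u_{i,\ell}$ of the corresponding gadget. Inside that cycle, attach an outerplanar drawing of each squared path at its vertex $u_{i,j}$. Now all vertices of $G_0$ share the outer face, and all vertices of each gadget share an inner face. So color $i$ is an uncrossed subdrawing of $G$.

Suppose that $G$ is partitioned into $k+g$ outerplanar graphs, some possibly empty, where $g=\lfloor\sqrt k/200\rfloor$. Take the cluster given by Lemma~\ref{lem:host}. A part containing a ring of this cluster has no path in its gadget between two vertices of $A$. Indeed, $A$ is independent, so a shortest such path and the ring would form a subdivision of $K_{2,3}$. Lemma~\ref{lem:gadget} therefore gives
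\[
k(24k+\ell)\le24k(k+g)+5\ell\cdot20\ell(g+3).
\]
Since $\ell^2\le k$, this implies $\ell\le124g+300$. As $\ell\ge\sqrt k-2$, this is false for large $k$. Hence $\theta_o(G)\ge k+g+1\ge k+\sqrt k/200$.
\end{proof}

\section{Conclusions and Open Problems}

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the largest outerthickness of a graph with uncrossed number at most $k$ is $k+\Theta(\sqrt k)$. We did not try to optimize the constants.

Theorem~\ref{thm:edges} settles the leading constant in the general lower bound, but not the exact maximum number of edges. For fixed $k\ge2$ and large $n$, this maximum exceeds $2kn$ by at most $n/2$. By the construction for Corollary~\ref{cor:arb}, the excess is at least $\Omega(n/k)$.

\begin{question}
Does every graph with $n$ vertices and uncrossed number $k$ have at most $2kn+O(n/k)$ edges?
\end{question}

Corollary~\ref{cor:cube} leaves two possible values for the remaining hypercubes. The planar graph $Q_3$ takes the smaller one.

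\begin{question}
Is $\unc(Q_{3k})=k+1$ for every $k\ge2$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.
\bibitem{BHM} M.~Balko, P.~Hlin\v{e}n\'y, T.~Masa\v{r}\'ik, J.~Orthaber, B.~Vogtenhuber, and M.~H. Wagner. On the uncrossed number of graphs. In \emph{GD 2024}, LIPIcs 320, 18:1--18:13. Full version: arXiv:2407.21206.
\bibitem{CM} G.~Charvy and T.~Masa\v{r}\'ik. General strong bound on the uncrossed number via a tight bound for the maximum uncrossed subgraph number. arXiv:2507.20937.
\bibitem{Gon} D.~Gon\c{c}alves. Edge partition of planar graphs into two outerplanar graphs. In \emph{STOC 2005}, 504--512.
\bibitem{GN} R.~K. Guy and R.~J. Nowakowski. The outerthickness \& outercoarseness of graphs I. The complete graph \& the $n$-cube. In \emph{Topics in Combinatorics and Graph Theory}, 297--310. Physica-Verlag, 1990.
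\bibitem{Hak} S.~L. Hakimi. On the degrees of the vertices of a directed graph. \emph{J. Franklin Inst.} 279:290--308, 1965.
\bibitem{HM} P.~Hlin\v{e}n\'y and T.~Masa\v{r}\'ik. Minimizing an uncrossed collection of drawings. In \emph{GD 2023}. arXiv:2306.09550.
\bibitem{Mad} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37:86--97, 1972.
\bibitem{NW} C.~St.~J.~A. Nash-Williams. Decomposition of finite graphs into forests. \emph{J. London Math. Soc.} 39:12, 1964.
\bibitem{OOV} Y.~Okada, Y.~Otachi, and L.~Volk. On edge-disjoint maximal outerplanar graphs. arXiv:2601.05885.
\bibitem{OS} S.~Oveis Gharan and A.~Saberi. The asymmetric traveling salesman problem on graphs with bounded genus. In \emph{SODA 2011}. arXiv:0909.2849.
\bibitem{PTT} I.~Penev, S.~Thomass\'e, and N.~Trotignon. Isolating highly connected induced subgraphs. arXiv:1406.1671.
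\end{thebibliography}

\end{document}
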